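\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\def\Q{{\mathbb Q}}
\def\P{{\mathbb P}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\F{{\mathcal F}}
\def\W{{\mathcal W}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}

\title{On coisotropic submanifolds of simple Abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study coisotropic submanifolds $X$ of a simple Abelian variety $M$, with no assumption on the characteristic foliation. We prove that if $X$ has codimension at least $2$, then $\dim(X)<\frac23\dim(M)$, and the Hodge group of $M$ acts on $H^1(M)$ with the weights of a spin representation. In particular, when $\dim(M)$ is not a power of $2$, the only proper coisotropic submanifolds are the hypersurfaces. The restriction on the Hodge group also holds as soon as $M$ contains a proper algebraically coisotropic subvariety, however singular.
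\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{Coisotropic submanifolds}

Let $\sigma$ be a holomorphic symplectic form on a complex projective manifold $M$ of dimension $2n$. All subvarieties of $M$ are assumed to be irreducible, closed and different from $M$.

\begin{definition}
A subvariety $X\subset M$ of codimension $c$ is \emph{coisotropic} if $T_{X,x}^{\perp}\subset T_{X,x}$ at each smooth point $x$. The spaces $T_{X,x}^\perp$ then form the \emph{characteristic foliation} $\F$, of rank $c$. Following \cite{Vo}, we call $X$ \emph{algebraically coisotropic} if moreover $\sigma|_X$ is the pullback of a $2$-form by a dominant rational map $X\dashrightarrow B$ with $\dim(B)=2n-2c$.
\end{definition}

We always write $e=n-c$. Thus $\dim(X)=c+2e$, the rank of $\sigma|_X$ is $2e$, and $X$ is Lagrangian exactly when $e=0$.

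\begin{example}\label{ex}
The two extreme values of $c$ both occur in simple Abelian varieties. Hypersurfaces are always coisotropic, and Schoen has found Lagrangian surfaces in some simple Abelian fourfolds; see \cite{S, CMR}. In a product of symplectic manifolds, one obtains intermediate values of $c$ by taking products of hypersurfaces and of Lagrangian submanifolds.
\end{example}

\subsection{Algebraic leaves}

Hwang and Viehweg \cite{HV}, then Amerik and Campana \cite{AC-div}, classified the smooth algebraically coisotropic hypersurfaces. Higher codimension was taken up in \cite{AC}, where two results on simple Abelian varieties are obtained. First, a smooth algebraically coisotropic subvariety of such a variety is Lagrangian \cite[Corollary~1.10]{AC}. Second, there is no Lagrangian subvariety if $n\geq 2$ and the Hodge group is the whole symplectic group \cite[Corollary~5.5]{AC}. Whether any simple Abelian variety of dimension at least $6$ has a Lagrangian submanifold is \cite[Problem~5.1]{AC}.

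\subsection{Arbitrary leaves}

The first of these results rests on the isotriviality of the family of leaves, so its proof needs the leaves to be compact. Without this assumption, hypersurfaces have to be allowed, and the question becomes the following.

\begin{question}\label{q}
Is every coisotropic submanifold of a simple Abelian variety either a hypersurface or Lagrangian?
\end{question}

We answer this question positively outside one very special class of Abelian varieties, and we show that outside this class only hypersurfaces occur. To define the class, let $G$ be the Hodge group of an Abelian variety $M$ and $\T\subset G$ a maximal torus. The Hodge decomposition of $H_1(M,\C)$ is given by a cocharacter $\nu$ of $G_\C$ with weights $\pm1$, which we conjugate into $\T_\C$.

\begin{definition}\label{spin}
We say that $M$ is \emph{of spin type} if $X^*(\T)\otimes\R$ has a basis $\epsilon_1,\dots,\epsilon_d$ such that the weights of $\T$ on $H_1(M,\C)$ are the $2^d$ vectors $\pm\epsilon_1\pm\dots\pm\epsilon_d$, and $\nu$ is the first coordinate.
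\end{definition}

This is the configuration of weights that one meets in the Kuga--Satake construction. For instance, a very general Abelian fourfold of Weil type is of spin type, with $d=3$.

\begin{theorem}\label{main}
Let $M$ be a simple Abelian variety of dimension $2n$, and let $X\subset M$ be a submanifold of codimension $c\geq 2$, coisotropic for some symplectic form. Then $c>2n/3$, the variety $M$ is of spin type, and $n$ is a power of\/ $2$.
\end{theorem}

\begin{corollary}\label{cor}
If the dimension of a simple Abelian variety is not a power of\/ $2$, then all of its coisotropic submanifolds are hypersurfaces.
\end{corollary}

Theorem~\ref{main} is the conjunction of the next two statements, since a submanifold of a simple Abelian variety has ample normal bundle \cite[Proposition~4.1]{H}. Their proofs are independent, and the two ranges of $c$ turn out to be exactly complementary.

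\begin{theorem}\label{small}
An Abelian variety of dimension $2n$ has no coisotropic submanifold with ample normal bundle whose codimension satisfies $2\leq c\leq 2n/3$.
\end{theorem}

\begin{theorem}\label{large}
Let $M$ be a simple Abelian variety of dimension $2n\geq4$ containing a possibly singular coisotropic subvariety of codimension $c>2n/3$. Then $M$ is of spin type, and $n$ is a power of\/ $2$.
\end{theorem}

Theorem~\ref{small} lies just beyond the reach of the Barth--Lefschetz theorem of Sommese \cite{So, De}. That theorem makes $H^k(M,\C)\to H^k(X,\C)$ injective for $k\leq 2e+1$, whereas coisotropy means that the class $\sigma^{e+1}$, of degree $2e+2$, restricts to zero. We apply Bott's vanishing argument to $\F$ instead, and read off the result on the intersection of three translates of $X$.

For Theorem~\ref{large}, we show that the bivectors for which $X$ is coisotropic all have large rank. They come from a Hodge substructure, and this forces the weights of the Hodge group to form a cube. The case $c=n$ settles \cite[Problem~5.1]{AC} negatively in every dimension which is not a power of $2$.

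For algebraic leaves, neither smoothness nor a bound on $c$ is needed.

\begin{theorem}\label{alg}
Let $M$ be a simple Abelian variety containing a possibly singular subvariety which is algebraically coisotropic for $\sigma$. Then $\sigma$ lies in a rational Hodge substructure of $H^2(M,\Q)$ with $h^{2,0}=1$. Moreover, $M$ is of spin type, and its dimension is a power of\/ $2$.
\end{theorem}

Finally, we can exclude one more codimension even when $M$ is of spin type.

\begin{theorem}\label{picard}
An Abelian variety of dimension $2n\geq6$ and Picard number $1$ has no coisotropic submanifold of codimension $n-1$.
\end{theorem}

For Picard number $1$, Question~\ref{q} therefore has a positive answer in all dimensions other than $16,32,64,\dots$. We do not settle it completely: the case where $M$ is of spin type and $2n/3<c<n$ remains open, apart from Theorem~\ref{picard}. Nor do we decide which varieties of spin type contain a Lagrangian submanifold.

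\subsection*{Notation}
When $M$ is an Abelian variety, we write $V$ for its tangent space, so that $\sigma\in\wedge^2V^*$. The inverse bivector $\pi\in\wedge^2V$ is a symplectic form $\langle\ ,\ \rangle$ on $V^*$. For a smooth point $x$ of $X$, we denote by $T_x\subset V$ the tangent space and by $C_x\subset V^*$ the conormal space. The corank of $\sigma$ on a subspace of $V$ equals the corank of $\pi$ on its annihilator. In particular, $X$ is coisotropic if and only if all the $C_x$ are isotropic.

\section{Proof of Theorem~\ref{small}}

We begin with Bott's vanishing theorem \cite{Bott}, in a form which takes $\sigma$ into account. Here $M$ may be any holomorphic symplectic manifold.

\begin{lemma}\label{bott}
Let $X$ be a coisotropic submanifold and $Q=T_X/\F$. Let $P\in H^{2k}(X,\C)$ be a polynomial in the Chern classes of $Q$, and let $a\geq0$ be such that $k+2a>2e$. Then $P\cdot\sigma^a=0$ in $H^*(X,\C)$.
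\end{lemma}

\begin{proof}
Let $I$ be the ideal generated by $Q^*\subset\Omega^1_X$ in the algebra of smooth complex forms. In a foliated chart with transverse coordinates $z_1,\dots,z_{2e}$, it is generated by the $dz_i$. Thus $dI\subset I$, $I^{2e+1}=0$ and $\sigma|_X\in I^2$.

Each chart trivializes $Q$, and the transition matrices are holomorphic functions of the $z_i$ alone. Glue the local trivial connections by a partition of unity. In every chart, the matrix of the resulting connection has entries in $I$, and so does its curvature. Hence $P$ is represented by a form in $I^k$, and $P\cdot\sigma^a$ by a form in $I^{k+2a}=0$.
\end{proof}

In the rest of this section, $M$ is an Abelian variety and $X\subset M$ is a submanifold whose normal bundle $N$ is ample.

\begin{lemma}\label{gauss}
Every non-zero $\xi\in V^*$ lies in $C_x$ for a finite non-empty set of points $x$. Moreover, for any non-empty Zariski open subset $X^0\subset X$:
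\begin{enumerate}
\item the union of the $C_x$ for $x\in X^0$ is dense in $V^*$;
\item if $c\geq2$, two independent linear forms on $V^*$ cannot become dependent on $C_x$ for all $x\in X^0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The variety of pairs $(x,[\xi])$ with $\xi\in C_x$ is irreducible of dimension $2n-1$. Its projection to the space $\P^{2n-1}$ of lines in $V^*$ pulls $\mathcal O(1)$ back to the tautological line bundle of $N$, which is ample. So the projection is finite and surjective. This gives the first assertion and (1). If (2) failed, the inverse image of a linear subspace of dimension $2n-3$ would have dimension at least $\dim(X)+c-2=2n-2$.
\end{proof}

We shall also use the theorem of Bloch and Gieseker (\cite{BG}; see \cite[Theorem~7.1.10]{La}). It says that if $E$ is an ample bundle of rank $r$ on a projective manifold $X$, then multiplication by $c_r(E)$ is injective on $H^i(X,\C)$ for $i=\dim(X)-r$. By adding ample line bundles to $E$, one gets the same for all $i\leq\dim(X)-r$.

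Suppose now, for a contradiction, that $X$ is coisotropic and $2\leq c\leq 2n/3$. Then $2c\leq\dim(X)$. Also, $\sigma^e|_X$ is a non-zero holomorphic form of degree $\dim(X)-c$. Applying the theorem of Bloch and Gieseker to $N\oplus N$ and to $N$, we get
\begin{equation}\label{nonzero}
c_c(N)^2\neq0,\qquad c_c(N)\cdot\sigma^e\neq0.
\end{equation}
On the other hand, $\F\cong N^*$ and $T_M$ is trivial, so the total Chern classes satisfy $c(N)c(N^*)=c(Q)^{-1}$. The top term on the left is $(-1)^cc_c(N)^2$. Lemma~\ref{bott}, with $k=2c$, gives
\begin{equation}\label{zero}
c_c(N)^2\cdot\sigma^a=0\qquad\text{whenever } a\geq0 \text{ and } a>e-c.
\end{equation}
If $c>e$, we may take $a=0$, and this already contradicts \eqref{nonzero}. We thus assume $2\leq c\leq e$.

\begin{proposition}\label{triples}
The conormal spaces of $X$ have the following properties.
\begin{enumerate}
\item For some $x_1,x_2\in X$, the pairing $C_{x_1}\times C_{x_2}\to\C$ is perfect.
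\item For all $x_1,x_2,x_3\in X$, the pullback of $\langle\ ,\ \rangle$ to the external direct sum $C_{x_1}\oplus C_{x_2}\oplus C_{x_3}$ has rank at most $2c$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $t_2,t_3\in M$ be general. By Kleiman's transversality theorem, the intersections
\[
Y_2=X\cap(X+t_2),\qquad Y_3=X\cap(X+t_2)\cap(X+t_3)
\]
are transverse. By the self-intersection formula, their classes in $X$ are $c_c(N)$ and $c_c(N)^2$. So they are non-empty by \eqref{nonzero}, of dimensions $2e$ and $2e-c$. At a point $x_1\in Y_k$, the conormal space of $Y_k$ in $M$ is $C_{x_1}\oplus\dots\oplus C_{x_k}$, where $x_i=x_1-t_i$ for $i\geq 2$.

By \eqref{nonzero}, $\sigma^e$ does not vanish identically on $Y_2$. At a point where it is non-zero, the tangent space of $Y_2$ is symplectic, and hence so is its conormal space. As $C_{x_1}$ and $C_{x_2}$ are isotropic, this proves (1).

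Set $a=e-c+1$, so that $\dim(Y_3)=2a+c-2$, and let $\omega$ be a K\"ahler form. By \eqref{zero},
\[
\int_{Y_3}\sigma^a\wedge\bar\sigma^a\wedge\omega^{c-2}=0.
\]
The integrand is a positive multiple of the squared norm of $\sigma^a|_{Y_3}$ times the volume form. So $\sigma^a|_{Y_3}=0$, and the corank of $\sigma|_{Y_3}$ is everywhere at least $(2e-c)-2(a-1)=c$. The same holds for $\langle\ ,\ \rangle$ on the conormal space, which has dimension $3c$.

This proves (2) for the triples lying in a general fibre of the map $X^3\to M^2$ given by $(x_1-x_2,x_1-x_3)$. That map is dominant because $Y_3\neq\emptyset$, so these triples are dense in $X^3$. The condition in (2) is closed, and the result follows.
\end{proof}

What remains is linear algebra.

\begin{proof}[End of the proof of Theorem~\ref{small}]
Fix $x_1,x_2$ as in Proposition~\ref{triples}(1), and put $E=C_{x_1}$, $E'=C_{x_2}$. Then $V^*=E\oplus E'\oplus W$, where $W=(E\oplus E')^\perp$ is symplectic of dimension $2e>0$. Let $X^0\ni x_1$ be the open set of points $x$ such that $C_x$ pairs perfectly with $E'$. For $x\in X^0$, the space $C_x$ is a graph:
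\[
C_x=\{\xi+s_x\xi+w_x\xi\ :\ \xi\in E\},\qquad s_x\in\Hom(E,E'),\quad w_x\in\Hom(E,W).
\]
Note that $w_{x_1}=0$.

Let $x,y\in X^0$, and identify $E'\oplus C_x\oplus C_y$ with $E'\oplus E\oplus E$ by means of these graphs. The subspace $E'$ is isotropic and meets the radical trivially. Its orthogonal is $E'\oplus\{(\xi,-\xi)\}$. The rank of the form on $E'\oplus C_x\oplus C_y$ is therefore $2c$ plus the rank of the form induced on $\{(\xi,-\xi)\}\cong E$, which is
\[
(\xi,\eta)\longmapsto\langle(w_x-w_y)\xi,(w_x-w_y)\eta\rangle .
\]
By Proposition~\ref{triples}(2), this form is zero. Taking $y=x_1$, we see that each $w_x$ has isotropic image. Expanding the general case, we then obtain
\begin{equation}\label{sym}
\langle w\xi,w'\eta\rangle=\langle w\eta,w'\xi\rangle\qquad\text{for } \xi,\eta\in E \text{ and } w,w'\in\W,
\end{equation}
where $\W\subset\Hom(E,W)$ is the linear span of the $w_x$.

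By Lemma~\ref{gauss}(1), the map $E\times\W\to E\oplus W$ sending $(\xi,w)$ to $(\xi,w\xi)$ is dominant. So for a general $\xi_0\in E$, the evaluation map $\W\to W$, $w\mapsto w\xi_0$, is surjective. It is also injective: if $w\xi_0=0$, then \eqref{sym} shows that every $w\eta$ is orthogonal to $\W\xi_0=W$. We may thus define endomorphisms $R_\eta$ of $W$, depending linearly on $\eta\in E$, by
\[
R_\eta(w\xi_0)=w\eta .
\]
Relation \eqref{sym} becomes $\langle R_\xi u,R_\eta v\rangle=\langle R_\eta u,R_\xi v\rangle$ for $u,v\in W$. Since $R_{\xi_0}$ is the identity, each $R_\eta$ is self-adjoint. The same relation then says that the $R_\eta$ commute.

Their transposes thus have a common eigenvector $f\in W^*$. That is, $f\circ R_\eta=\lambda(\eta)f$ for some $\lambda\in E^*$ with $\lambda(\xi_0)=1$. In particular,
\[
f(w_x\eta)=f(w_x\xi_0)\,\lambda(\eta)\qquad\text{for } x\in X^0 \text{ and } \eta\in E.
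\]
Extend $f$ and $\lambda$ to $V^*$ by zero on the other summands. They are independent linear forms on $V^*$, and they are proportional on each $C_x$ with $x\in X^0$. This contradicts Lemma~\ref{gauss}(2).
\end{proof}

\begin{remark}
Ampleness cannot be dropped, as a product of $c$ smooth ample divisors in a product of $c$ symplectic Abelian varieties shows. There, the common eigenspaces of the $R_\eta$ come from the factors.
\end{remark}

\section{Proofs of Theorems~\ref{large} and~\ref{alg}}

In this section, $M$ is a simple Abelian variety of dimension $g$, and $H=H_1(M,\Q)$, so that $H_\C=V\oplus\bar V$. The \emph{support} of a bivector $\tau\in\wedge^2V$ is the image $S$ of $\tau\colon V^*\to V$. Its dimension is the rank of $\tau$, and $\tau$ is a non-degenerate element of $\wedge^2S$.

\subsection{A criterion for spin type}

Both theorems rely on the following statement.

\begin{proposition}\label{cube}
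Let $L\subset\wedge^2H$ be a Hodge substructure and $L^+=L_\C\cap\wedge^2V$. Suppose that $L^+$ contains an element of rank $g$, and that all of its non-zero elements have rank greater than $2g/3$. Then $M$ is of spin type, and $g$ is a power of\/ $2$.
\end{proposition}

For fourfolds, a related argument with weights is used in \cite{GR} to recognize Weil type from a substructure with Hodge numbers $(1,4,1)$.

We choose the maximal torus $\T$ of the connected reductive group $G$ to be defined over $\Q$. The space $L_\C$ is stable under $G(\C)$, and this group preserves ranks. So we may move the decomposition $V\oplus\bar V$ by an element of $G(\C)$ and assume that $\nu$ factors through $\T_\C$, with weight $1$ on $V$.

Put $\Lambda=X^*(\T)\otimes\R$. The Weyl group and the Galois group of $\Q$ generate a finite subgroup $\Pi$ of $\mathrm{GL}(\Lambda)$. We fix a $\Pi$-invariant scalar product $(\ ,\ )$ on $\Lambda$. The set $\Phi$ of weights of $H$ is $\Pi$-stable and spans $\Lambda$, and $\Phi=-\Phi$ because of the polarization. The next lemma is classical (see \cite{Se}), and we recall its proof.

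\begin{lemma}\label{minuscule}
The orbit $\Pi\nu$ spans $\Lambda^*$. The weights of each irreducible summand of $H_\C$ have multiplicity one and form a single orbit of the Weyl group. Finally, $\Pi$ is transitive on $\Phi$.
\end{lemma}

\begin{proof}
The span of $\Pi\nu$ is stable under the Weyl group, so it is the cocharacter space of a maximal torus of a connected normal subgroup of $G$. This subgroup is defined over $\Q$ and contains all conjugates of $\nu$. By the minimality of the Hodge group, it is $G$.

Hence, for each root $\alpha$, some $\nu'\in\Pi\nu$ does not vanish on $\alpha$. As $\nu'$ takes only the values $\pm1$ on $\Phi$, an $\alpha$-string in $\Phi$ has at most two elements. So the irreducible summands of $H_\C$ are minuscule, which is the second assertion. They are Galois conjugate since $H$ is irreducible over $\Q$, and the third assertion follows.
\end{proof}

In particular, all elements of $\Phi$ have the same length.

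\begin{proof}[Proof of Proposition~\ref{cube}]
\emph{Step 1: $\T$ acts on $L^+$ by a single character.}
The space $L^+$ is an eigenspace of $\nu$ in $L_\C$, so it is $\T$-stable. Let $\tau_1,\tau_2\in L^+$ be weight vectors, with weights $\chi_1,\chi_2$ and supports $S_1,S_2$. Each $S_i$ is $\T$-stable. Since $\tau_i$ is non-degenerate on it, the weights $\phi$ and $\chi_i-\phi$ have the same multiplicity in $S_i$. When they occur, they have the same length, so that
\begin{equation}\label{plane}
2(\phi,\chi_i)=(\chi_i,\chi_i)\qquad\text{for every weight $\phi$ of $S_i$.}
\end{equation}

By the assumption on ranks,
\[
\dim(S_1\cap S_2)\geq\dim(S_1)+\dim(S_2)-g>\dim(S_1)-\frac g3>\frac12\dim(S_1).
\]
Let $\Psi$ be the set of weights of $S_1\cap S_2$. The weights in $\Psi$ account for more than half of $\dim(S_1)$, and so do those in $\chi_1-\Psi$. These two sets must therefore meet: $\chi_1=\phi+\phi'$ for some $\phi,\phi'\in\Psi$. Both $\phi$ and $\phi'$ are weights of $S_2$, so \eqref{plane} gives $(\chi_1,\chi_2)=(\chi_2,\chi_2)$. By symmetry, $(\chi_1,\chi_2)=(\chi_1,\chi_1)$. Hence $\chi_1=\chi_2$.

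\smallskip
\emph{Step 2: $\Phi$ is a cube.}
Write the character of Step~1 as $2\epsilon$. We have $\nu(\epsilon)=1$, so $\epsilon\neq0$, and we rescale the scalar product so that $(\epsilon,\epsilon)=1$. An element of $L^+$ of rank $g$ is a weight vector with support $V$. So for each weight $\phi$ of $V$, we have
\[
(\phi,\epsilon)=1=\nu(\phi)\qquad\text{and}\qquad 2\epsilon-\phi\in\Phi .
\]
The other elements of $\Phi$ are the opposites of these weights. It follows that $\nu=(\ \cdot\ ,\epsilon)$, and that $\Phi$ is stable under the reflection $\phi\mapsto\phi-2(\phi,\epsilon)\epsilon$.

If $\epsilon'\in\Pi\epsilon$, then $2\epsilon'$ is a weight of $\wedge^2H$, so that $(\epsilon',\epsilon)=\nu(\epsilon')\in\{0,\pm1\}$. Thus any two of the unit vectors in $\Pi\epsilon$ are equal, opposite or orthogonal. They span $\Lambda$ by Lemma~\ref{minuscule}, so we can choose among them an orthonormal basis $\epsilon_1=\epsilon,\epsilon_2,\dots,\epsilon_d$.

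By $\Pi$-invariance, $(\phi,\epsilon_i)=\pm1$ for all $\phi\in\Phi$ and all $i$, and $\Phi$ is stable under the change of sign of each coordinate. Therefore $\Phi=\{\pm\epsilon_1\pm\dots\pm\epsilon_d\}$, and $M$ is of spin type.

\smallskip
\emph{Step 3: the dimension.}
The algebra $D=\End_G(H)$ is a division algebra. Let $F$ be its centre, and write $\dim_F(D)=m^2$. Then $H_\C=\bigoplus_jU_j^{\oplus m}$, where the $U_j$ are pairwise non-isomorphic irreducible representations of a common dimension $u$, indexed by the embeddings of $F$ in $\C$. By Lemma~\ref{minuscule}, their sets of weights partition $\Phi$, so $u\,[F:\Q]=2^d$. Since $H$ is a vector space over $D$, the number $m^2$ divides $\dim_F(H)=mu$. Hence $m$ divides $2^d$, and $2g=2^dm$ is a power of $2$.
\end{proof}

\subsection{Tangent spaces of subvarieties}

The rank assumption will come from the Ax--Schanuel theorem for Abelian varieties (\cite{Ax}; see also \cite{Ki}), which we use in the following form. Let $K\subset V$ be an irreducible analytic germ whose image in $M$ lies in no translate of a proper Abelian subvariety. Then the Zariski closure of $\{(v,\exp v):v\in K\}$ in $V\times M$ has dimension at least $g+\dim(K)$.

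\begin{lemma}\label{transverse}
Let $X\subset M$ be a subvariety and $S\subset V$ any complex linear subspace. For a general $x\in X$, either $T_x\cap S=0$ or $T_x+S=V$.
\end{lemma}

\begin{proof}
Let $k$ be the generic dimension of $T_x\cap S$, and suppose $k>0$. Lift a neighbourhood of a general point of $X$ to $V$. Its projection to $V/S$ has constant rank, with fibres $K$ of dimension $k$. Since $M$ is simple, the theorem applies to $K$. The graph of $\exp$ over $K$ lies in the product of a translate of $S$ with $X$. So $\dim(S)+\dim(X)\geq g+k$, which means that $T_x+S=V$.
\end{proof}

We identify $H^*(M,\C)$ with the space of constant forms, on which bivectors act by contraction. The following positivity argument is of the same kind as those in \cite{Ran} and \cite[Lemma~1.4]{Vo}.

\begin{lemma}\label{contract}
Let $X\subset M$ be a subvariety of codimension $c\geq2$, and let $\tau\in\wedge^2V$. Then $\tau\lrcorner[X]=0$ if and only if $C_x$ is $\tau$-isotropic at every smooth point $x$ of $X$.
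\end{lemma}

\begin{proof}
Fix a flat K\"ahler metric, and let $\alpha_x$ be a generator of $\wedge^cC_x$ of norm one. Averaging the current of integration on $X$ over all translations gives
\[
[X]=\int_{X_{\mathrm{reg}}}i^{c^2}\alpha_x\wedge\bar\alpha_x\,d\mu(x),
\]
where $\mu$ is a positive multiple of the volume measure. The space $C_x$ is $\tau$-isotropic exactly when $\tau\lrcorner\alpha_x=0$. If this holds for all $x$, then $\tau\lrcorner[X]=0$.

Conversely, if $\tau\lrcorner[X]=0$, we contract further with $\bar\tau$ and find that the integral of $(\tau\lrcorner\alpha_x)\wedge\overline{(\tau\lrcorner\alpha_x)}$ is zero. Taking the trace, we get $\int|\tau\lrcorner\alpha_x|^2d\mu=0$.
\end{proof}

\subsection{End of the proofs}

As in \cite[Corollary~5.5]{AC}, the starting point is that the kernel of a morphism of Hodge structures is a substructure. To reach non-Lagrangian subvarieties, we apply this to bivectors rather than to $2$-forms.

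\begin{proof}[Proof of Theorem~\ref{large}]
We have $g=2n$ and $c\geq2$. Since $[X]$ is a Hodge class,
\[
L=\{\tau\in\wedge^2H\ :\ \tau\lrcorner[X]=0\}
\]
is a Hodge substructure. By Lemma~\ref{contract}, $L^+$ contains $\pi$, which has rank $g$.

Let $\tau\in L^+$ be non-zero, with support $S$. For a general $x$, the image of $C_x$ in $S^*$ is isotropic for the non-degenerate form $\tau$, so its dimension is at most $\frac12\dim(S)$. The transpose of $C_x\to S^*$ is the map $S\to V/T_x$, which is injective or surjective by Lemma~\ref{transverse}. The dimension of that image is thus $\min(c,\dim(S))$. We conclude that
\[
\dim(S)\geq2c>\frac{2g}3,
\]
and Proposition~\ref{cube} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{alg}]
Choose smooth projective models $j\colon X'\to M$ of $X$ and $f\colon X'\to B$ of the rational map. The $2$-form on $B$ whose pullback is $j^*\sigma$ is holomorphic, since $f$ is surjective. Consider the Hodge substructure
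\[
L=\{t\in H^2(M,\Q)\ :\ j^*t\in f^*H^2(B,\Q)\}.
\]
Then $\sigma\in L^{2,0}$, and each $\sigma'\in L^{2,0}$ restricts to the pullback of a holomorphic $2$-form on $B$. At a general point $x$, the kernel of $df$ is $T_x^\perp$, so $\sigma'(T_x^\perp,T_x)=0$.

Suppose $\dim(L^{2,0})\geq2$. The Pfaffian then vanishes on some non-zero $\sigma'\in L^{2,0}$. Write $\sigma'(u,v)=\sigma(u,Rv)$. The endomorphism $R$ of $V$ is neither zero nor invertible, and $R(T_x)\subset T_x$ for a general $x$. Apply Lemma~\ref{transverse} to $\im(R)$.
\begin{itemize}
\item If $T_x\cap\im(R)=0$, then $T_x\subset\ker(R)$.
\item If $T_x+\im(R)=V$, then $R$ induces an automorphism of $V/T_x$, and so $\ker(R)\subset T_x$.
\end{itemize}
As $T_x$ and $\ker(R)$ are non-zero proper subspaces of $V$, either inclusion contradicts Lemma~\ref{transverse} applied to $\ker(R)$.

Thus $L^{2,0}=\C\sigma$. A polarization identifies $L$ with a Hodge substructure of $\wedge^2H$ for which $L^+$ is spanned by one element of rank $g$. We conclude by Proposition~\ref{cube}.
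\end{proof}

\section{Proof of Theorem~\ref{picard}}

When $e=1$, Lemma~\ref{bott} can be combined with the Hodge--Riemann relations. This step is valid in any projective holomorphic symplectic manifold.

\begin{proposition}\label{euler}
Let $X$ be a coisotropic submanifold of dimension $n+1\geq4$ in a projective holomorphic symplectic manifold of dimension $2n$. If $X$ has Picard number $1$, then $c_{n+1}(T_X)=0$.
\end{proposition}

\begin{proof}
The bundle $Q=T_X/\F$ has rank $2$. Set $u=c_2(Q)$; then $u^2=0$ by Lemma~\ref{bott}. Let $h$ be an ample class, and let $u=u_0+hu_1+\lambda h^2$ be the Lefschetz decomposition. The class $u_1$ is primitive, rational and of type $(1,1)$, so it is zero. Therefore
\[
0=\int_Xu^2h^{n-3}=\int_Xu_0^2h^{n-3}+\lambda^2\int_Xh^{n+1}.
\]
By the Hodge--Riemann relations, the first term on the right is positive unless the real primitive $(2,2)$-class $u_0$ vanishes. So $u=0$, and $c_{n+1}(T_X)=c_{n-1}(\F)\,u=0$.
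\end{proof}

\begin{proof}[Proof of Theorem~\ref{picard}]
Suppose that $X\subset M$ is coisotropic of codimension $n-1$. Since $M$ has Picard number $1$, it is simple, and $N$ is ample. The Barth--Lefschetz theorem (\cite{So}, \cite[Theorem~4.5]{De}) states that $H^k(M,X;\C)=0$ for $k\leq2\dim(X)-\dim(M)+1$, a bound which here equals $3$. So $H^2(X,\Q)=H^2(M,\Q)$, and $X$ has Picard number $1$.

By Proposition~\ref{euler}, the top Chern class of $\Omega^1_X$ is zero. But by Lemma~\ref{gauss}, a non-zero $\xi\in V^*$ restricts to a $1$-form on $X$ whose zero set is finite and non-empty. This is a contradiction.
\end{proof}

\begin{remark}
For Picard number $1$, the first case of Question~\ref{q} that we leave open is that of a $10$-dimensional submanifold in a $16$-dimensional Abelian variety of spin type.

One may also ask Question~\ref{q} for irreducible hyperk\"ahler manifolds of Picard number $1$. Lemma~\ref{bott} and Proposition~\ref{euler} hold there. The proof of Theorem~\ref{small} does not carry over, since it uses both the translations of $M$ and the vanishing of its Chern classes.
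\end{remark}

\end{document}
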